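\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mlemma}{Main Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\mc}{\mathcal}
\newcommand{\cont}{\mathfrak c}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\down}{{\downarrow}}

\title{Noetherian Bases in Hausdorff Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{Noetherian} if all its increasing sequences are eventually constant. Soukup and Szentmikl\'ossy proved that regular spaces smaller than the first strongly inaccessible cardinal have Noetherian bases. They asked whether ZFC provides a Hausdorff space with no such base.

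We extend their theorem to semiregular Hausdorff spaces and to Hausdorff spaces of countable closed pseudocharacter. We also show that every Hausdorff space of size at most $2^{\aleph_0}$ has a Noetherian base.

In the other direction, a single instance of GCH, at any infinite cardinal, yields a totally separated space without a Noetherian base. So such a space exists unless there is an inner model with a measurable cardinal. Under GCH the least size of a Hausdorff space without a Noetherian base is $\aleph_2$, and CH is equivalent to the existence of one that is locally of size at most $\aleph_1$.
\end{abstract}

\section{Introduction}

This paper asks which Hausdorff spaces have a \emph{Noetherian base}, that is, a base in which every sequence $B_0\subseteq B_1\subseteq\cdots$ is eventually constant. The notion goes back to Lindgren and Nyikos \cite{LN}. By a theorem of van Douwen (see \cite{Ta}), a strongly inaccessible cardinal with its order topology has no such base. Tamariz-Mascar\'ua and Wilson \cite{TW} found a $T_1$ example in ZFC and asked for examples with better separation. Soukup and Szentmikl\'ossy recently settled the regular case, leaving the Hausdorff case open.

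\begin{theorem}[\cite{SS}]\label{t:SS}
Every $T_3$ space whose cardinality is below the first strongly inaccessible cardinal has a Noetherian base.
\end{theorem}

\begin{problem}[\cite{SS}]\label{p:SS}
Does ZFC prove that some Hausdorff space has no Noetherian base?
\end{problem}

Our first result weakens both hypotheses of Theorem~\ref{t:SS}. A family is \emph{$\sigma$-Noetherian} if it is a union of at most $\sigma$ Noetherian families, where $\sigma$ is a cardinal. A space is \emph{semiregular} if its regular open sets form a base. It has \emph{countable closed pseudocharacter} if each point is the intersection of countably many of its closed neighborhoods, as happens in every first countable Hausdorff space. We write $\cont=2^{\aleph_0}$.

\begin{theorem}\label{t:pos}
Let $X$ be a Hausdorff space with a $\sigma$-Noetherian base. Then $X$ has a Noetherian base in each of the following cases:
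\begin{enumerate}[(a)]
\item $\sigma\le\cont$;
\item $X$ is semiregular and no cardinal $\le\sigma$ is strongly inaccessible;
\item $X$ has countable closed pseudocharacter and no cardinal $\le\sigma$ is strongly inaccessible.
\end{enumerate}
\end{theorem}

By Lemma~\ref{l:basic} one can always take $\sigma=|X|$. One can also take $\sigma=\mu^+$ if $\mu$ is infinite and every point has a neighborhood of size at most $\mu$. Thus (b) contains Theorem~\ref{t:SS} and its local version in \cite{SS}.

Our second result shows that Theorem~\ref{t:SS} can fail for Hausdorff spaces, and even for \emph{totally separated} ones, in which any two points are separated by a clopen set.

\begin{theorem}\label{t:neg}
Suppose that $\nu=\mu^+=2^\mu$ for an infinite cardinal $\mu$, or that Martin's Axiom holds and $\nu=\cont$. Then there is a totally separated space without a Noetherian base. It has size at most $2^\nu$, and each of its points has a neighborhood of size at most $\nu$.
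\end{theorem}

\begin{corollary}\label{c:main}\
\begin{enumerate}[(1)]
\item If every Hausdorff space has a Noetherian base, then GCH fails at every infinite cardinal, and there is an inner model with a measurable cardinal.
\item If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then the least size of a Hausdorff space without a Noetherian base is $\aleph_2$.
\item CH holds if and only if there is a Hausdorff space without a Noetherian base in which every point has a neighborhood of size at most $\aleph_1$.
\end{enumerate}
\end{corollary}

By (2), the bound in Theorem~\ref{t:pos}(a) cannot be raised to $\cont^+$ in ZFC. We do not fully solve Problem~\ref{p:SS}. By (1) it is reduced to the case where GCH fails everywhere, a case that is consistent relative to large cardinals \cite{FW}.

Theorem~\ref{t:pos} is proved in Section~\ref{s:pos}, and Theorem~\ref{t:neg} and the corollary in Section~\ref{s:neg}.

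\section{Spaces with a Noetherian base}\label{s:pos}

We first fix notation. For a space $Y$, let $\RO(Y)$ be the complete Boolean algebra of its regular open sets, and let $\rho(Y)=|\RO(Y)|$. If $V$ is open in $Y$, then $\rho(V)\le\rho(Y)$. In this section $X$ is a Hausdorff space, and bars denote closure in $X$. We use three classical theorems.

\begin{itemize}
\item (Fodor \cite{Fo}) If $\kappa$ is infinite and $|N_x|<\kappa$ for all $x\in S$, then there is $f\colon S\to\kappa$ such that $f(x)\ne f(y)$ whenever $x,y\in S$ are distinct and $y\in N_x$.
\item (Balcar and Fran\v ek \cite{BF}) An infinite complete Boolean algebra $B$ has an independent subset of size $|B|$.
\item (Pierce \cite{Pi}) An infinite complete Boolean algebra $B$ satisfies $|B|^\omega=|B|$.
\end{itemize}

\begin{definition}
A \emph{request} is a pair $(x,U)$ with $U\subseteq X$ open and $x\in U$. A family $\mc V$ of open sets \emph{serves} a set $P$ of requests if for every $(x,U)\in P$ there is $V\in\mc V$ with $x\in V\subseteq U$. We call $P$ \emph{tame} if some Noetherian family serves it. For $Z\subseteq X$, let $P(Z)$ be the set of all requests $(x,U)$ with $x\in Z$. We call $Z$ \emph{tame} if $P(Z)$ is tame.
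\end{definition}

Thus $X$ is tame exactly when it has a Noetherian base. A finite union of Noetherian families is Noetherian, so tameness passes to subsets and to finite unions.

\begin{lemma}\label{l:basic}\
\begin{enumerate}[(a)]
\item Every family $\mc U$ of sets has a Noetherian subfamily $\mc U^*$ such that each member of $\mc U$ contains a member of $\mc U^*$.
\item Every discrete subspace of $X$ is tame.
\item $X$ has an $|X|$-Noetherian base. If $\mu$ is infinite and every point has a neighborhood of size at most $\mu$, then $X$ has a $\mu^+$-Noetherian base.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are essentially in \cite{SS}. For (a), well-order $\mc U$ and keep the members that contain no earlier member. The first member contained in a given $U\in\mc U$ is kept. If $V\subsetneq V'$ are both kept, then $V'$ precedes $V$.

For (b), let $D$ be discrete. For $x\in D$, let $\mc U_x$ consist of the open sets $U$ with $U\cap D=\{x\}$. Members of different $\mc U_x$ are incomparable, so $\bigcup_{x\in D}\mc U_x^*$ is Noetherian. It serves $P(D)$.

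Part (c) follows from (b). Indeed, $X$ is the union of its singletons, and in the second case Fodor's theorem splits $X$ into $\mu^+$ discrete subspaces.
\end{proof}

The following folklore fact is also used in \cite{SS}.

\begin{lemma}\label{l:anti}
For every set $S$ and uncountable cardinal $\nu$, the poset $([S]^{<\nu},\subseteq)$ is a union of $2^{<\nu}$ antichains.
\end{lemma}

\begin{proof}
Fix an infinite $\mu<\nu$. It suffices to define, by recursion on $\delta$, a coloring $f_\delta$ of $[\delta]^{\le\mu}$ with $2^\mu$ colors whose classes are antichains. For $a\in[\delta]^{\le\mu}$ put $\beta=\sup\{\alpha+1:\alpha\in a\}$. Comparable sets of the same order type have the same $\beta$. The color of $a$ records its order type and the following data. If $\beta=\beta'+1$, it records $f_{\beta'}(a\cap\beta')$. If $\beta$ is a nonzero limit, it records $\langle f_{\beta_i}(a\cap\beta_i):i<\cf\beta\rangle$, where $\langle\beta_i\rangle$ is a fixed cofinal sequence in $\beta$. In that case $\cf\beta\le\mu$, so $2^\mu$ colors suffice.
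\end{proof}

\subsection*{Coding colors into open sets}

To merge many Noetherian families into one, we remove from each open set a closed set that records a color. This idea, and the rank used to locate the removed set, come from the Main Lemma of \cite{SS}. The removed sets there are chosen using regularity. We give two ways of choosing them in a Hausdorff space.

An \emph{anchor} is a sequence $a=\langle a_n:n<\omega\rangle$ of pairwise disjoint nonempty subsets of $X$. Given a well-ordered set $\mc S$ of anchors, order $\mc S\times\omega$ lexicographically. The \emph{rank} $r(W)$ of $W\subseteq X$ is the least $(a,n)$ with $\bigcup_{k\ge n}a_k\subseteq W$, if there is one. It has two properties.
\begin{enumerate}[(R1)]
\item If $r(W)$ is defined and $W\subseteq W'$, then $r(W')\le r(W)$. Hence the rank is eventually constant along an increasing sequence of ranked sets.
\item Suppose that $r(V)=(a,n)$, $m\ge n$, and $W\subseteq V$ contains $a_k$ for all $k>m$ but does not contain $a_m$. Then $r(W)=(a,m+1)$.
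\end{enumerate}
For (R2), note that $(a,n)\le r(W)\le(a,m+1)$, so $r(W)$ has first coordinate $a$.

\begin{lemma}\label{l:points}
Let $\kappa$ be infinite, and let $L$ be the set of points all of whose neighborhoods have size at least $\kappa$. Then every union of $\kappa$ tame subsets of $P(L)$ is tame.
\end{lemma}

\begin{proof}
Let $\mc V_\xi$, for $\xi<\kappa$, be Noetherian families serving the given sets. We may assume that all their members have size at least $\kappa$. Let $\mc S$ consist of the anchors whose terms have size $\kappa$, and fix one-to-one enumerations $a_n=\{p(a,n,\xi):\xi<\kappa\}$. For $i<2$ put
\[
\mc W_i=\bigl\{V\setminus\{p(a,n+i,\xi)\}:\ \xi<\kappa,\ V\in\mc V_\xi,\ r(V)=(a,n)\bigr\}.
\]
Each $V\in\mc V_\xi$ is the union of a member of $\mc W_0$ and a member of $\mc W_1$. So it is enough to show that each $\mc W_i$ is Noetherian.

Let $\langle W_k:k<\omega\rangle$ be increasing in $\mc W_i$, with $W_k$ obtained from $V_k\in\mc V_{\xi_k}$. By (R1) and (R2), after dropping finitely many terms there are $a$ and $m$ such that $W_k=V_k\setminus\{p(a,m,\xi_k)\}$ and $a_m\subseteq V_k$ for all $k$. The singletons $a_m\setminus W_k$ decrease, so $\xi_k$ has a constant value $\xi$. Then $V_k=W_k\cup\{p(a,m,\xi)\}$ is an increasing sequence in $\mc V_\xi$. It is eventually constant, and hence so is $W_k$.
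\end{proof}

The second method applies to small neighborhoods. The ultrafilter in the next proof comes from Posp\'\i\v sil's classical construction of an ultrafilter of maximal character.

\begin{lemma}\label{l:codes}
Let $A\subseteq X$ and $\rho(A)\ge\kappa\ge\omega$. There are a point $q(A)\in X$ and pairwise disjoint families $\mc G(A,\xi)\subseteq\RO(A)\setminus\{\emptyset\}$, for $\xi<\kappa$, such that
\begin{enumerate}[(i)]
\item $\bigcup_{\xi<\kappa}\mc G(A,\xi)$ has no infinite strictly decreasing sequence;
\item for all $x\in X\setminus\{q(A)\}$ and $\xi<\kappa$ there is $G\in\mc G(A,\xi)$ with $x\notin\overline G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\rho(A)$ and choose an independent set $I\subseteq\RO(A)$ of size $\theta$. Consider
\[
I\cup\{-w:\ w\in\RO(A)\text{ lies below infinitely many members of }I\}.
\]
This set has the finite intersection property. Indeed, given a finite $I_0\subseteq I$ and finitely many such elements $w_j$, choose $u_j\in I\setminus I_0$ above $w_j$. Then $\bigwedge I_0\wedge\bigwedge_j(-u_j)\ne0$. Extend the set to an ultrafilter $p$. Each member of $p$ lies below only finitely many members of $I$.

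At most one point of $X$ belongs to $\bigcap_{b\in p}\overline b$. To see this, let $x\ne x'$ and choose an open $V\ni x$ with $x'\notin\overline V$. Let $b$ be the interior in $A$ of $A\cap\overline{V\cap A}$. Then $x'\notin\overline b$ and $x\notin\overline{-b}$, while $b$ or $-b$ is in $p$. Let $q(A)$ be the point of this intersection, or any point if it is empty.

Enumerate $p\times\kappa$ as $\{(b_\eta,\xi_\eta):\eta<\theta\}$. We choose recursively $G_\eta\in\RO(A)\setminus p$ such that
\[
0\ne G_\eta\le b_\eta\qquad\text{and}\qquad G_\eta\not\le G_\zeta\ \text{ for all }\zeta<\eta.
\]
At step $\eta$, the elements $b_\eta$ and $b_\eta-G_\zeta$, for $\zeta<\eta$, all belong to $p$. So some $u\in I$ lies above none of them, and $G_\eta=b_\eta-u$ is as required.

Put $\mc G(A,\xi)=\{G_\eta:\xi_\eta=\xi\}$. Since $G_\eta\subsetneq G_\zeta$ implies $\eta<\zeta$, we have (i). If $x\ne q(A)$, then $x\notin\overline b$ for some $b\in p$, and the step devoted to $(b,\xi)$ gives (ii).
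\end{proof}

\begin{lemma}\label{l:rich}
Let $\kappa$ be infinite and $R\subseteq X$. Suppose that every $x\in R$ has an open neighborhood $N_x$ of size less than $\kappa$, and that every neighborhood of $x$ contains a subspace $Y$ with $\rho(Y)\ge\kappa$. Then $R$ is tame.
\end{lemma}

\begin{proof}
Let $f\colon R\to\kappa$ be given by Fodor's theorem for the sets $N_x$. Let $\mc S$ consist of the anchors $a$ such that $\rho(a_n)\ge\kappa$ for all $n$ and $\overline{a_n}\cap a_m=\emptyset$ for all $m\ne n$.

Every $Y$ with $\rho(Y)\ge\kappa$ contains such an anchor. Indeed, take an independent family $\{v_n:n<\omega\}\cup\{u_\xi:\xi<\kappa\}$ in $\RO(Y)$, and let $a_n=v_n-\bigvee_{m<n}v_m$. These sets are disjoint and open in $Y$, and for each $n$ the elements $a_n\wedge u_\xi$ are distinct. So every neighborhood of a point of $R$ has a rank.

For $x\in R$ we define two families of open neighborhoods of $x$. Let $V$ range over the open sets with $x\in V\subseteq N_x$, and write $r(V)=(a,n)$.
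\begin{itemize}
\item If $x=q(a_n)$, put $V$ into $\mc W_{0,x}$.
\item Otherwise choose $G\in\mc G(a_n,f(x))$ with $x\notin\overline G$, and put $V\setminus\overline G$ into $\mc W_{1,x}$. By (R2) this set has rank $(a,n+1)$.
\end{itemize}
Let $\mc W_i=\bigcup_{x\in R}\mc W_{i,x}^*$, in the notation of Lemma~\ref{l:basic}(a). Then $\mc W_0\cup\mc W_1$ serves $P(R)$.

Fix $i<2$ and an increasing sequence $W_k\in\mc W_{i,x_k}^*$. Since each $\mc W_{i,x}^*$ is Noetherian, it suffices to prove that $x_k$ is eventually constant. By (R1) we may assume that $r(W_k)$ is constant. If $i=0$, this rank determines $x_k$, and we are done.

Let $i=1$, and let $(a,n+1)$ be the common rank. Then
\[
W_k\cap a_n=a_n\setminus\overline{G_k}\qquad\text{for some }G_k\in\mc G(a_n,f(x_k)).
\]
The right side is the complement of $G_k$ in $\RO(a_n)$, so the sets $G_k$ decrease. By Lemma~\ref{l:codes}(i) they are eventually constant, and hence so is $f(x_k)$. But $x_k\in W_{k+1}\subseteq N_{x_{k+1}}$, so $f(x_k)=f(x_{k+1})$ implies $x_k=x_{k+1}$.
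\end{proof}

\begin{mlemma}
Suppose that $X$ has a $\sigma$-Noetherian base but no Noetherian base. Let $\kappa$ be the least cardinal such that some union of $\kappa$ tame sets of requests is not tame. Let $O$ be the union of all open sets $U$ such that
\[
|U|<\kappa\qquad\text{and}\qquad\rho(Y)<\kappa\ \text{ for all }Y\subseteq U.
\]
Then $\kappa$ is regular, $\cont<\kappa\le\sigma$, and $O$ is not tame.
\end{mlemma}

\begin{proof}
The set $P(X)$ is a union of $\sigma$ tame sets and is not tame. So $\kappa$ exists and $\omega\le\kappa\le\sigma$. It is regular by minimality.

Let $P$ be a union of $\kappa$ tame sets that is not tame. Let $L$ be as in Lemma~\ref{l:points}, and put $R=X\setminus(L\cup O)$. By Lemma~\ref{l:points}, $P\cap P(L)$ is tame. By Lemma~\ref{l:rich}, $P(R)$ is tame. Hence $P(O)$ is not tame.

Every infinite Hausdorff space has a countably infinite discrete subspace $Y$, and $\rho(Y)=\cont$. So if $\kappa\le\cont$, every point of $O$ has a finite neighborhood. Then $O$ is discrete, contrary to Lemma~\ref{l:basic}(b).
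\end{proof}

\subsection*{Semiregularity and closed pseudocharacter}

The trace function and the product formula in the next proof are taken from \cite{SS}. The minimality of $\kappa$ replaces the induction on cardinals carried out there.

\begin{proof}[Proof of Theorem~\ref{t:pos}]
Suppose that $X$ has no Noetherian base, and take $\kappa$ and $O$ from the Main Lemma. Case (a) contradicts $\cont<\kappa\le\sigma$. In cases (b) and (c) we show that $O$ is tame.

Let $\nu$ be least with $2^\nu\ge\kappa$. Since $\kappa>\cont$ is regular and not strongly inaccessible, we have $\omega<\nu<\kappa$ and $2^{<\nu}<\kappa$.

Call a nonempty open set $A$ \emph{homogeneous} if $\rho(V)=\rho(A)$ for every nonempty open $V\subseteq A$. Minimizing $\rho$ shows that every nonempty open set contains a homogeneous one. Let $\mc A$ be a maximal disjoint family of homogeneous sets, so that $\bigcup\mc A$ is dense. For open $U$, put $\tr(U)=\{A\in\mc A:A\cap U\ne\emptyset\}$. Then $\RO(U)$ is isomorphic to $\prod_{A\in\tr(U)}\RO(U\cap A)$, and hence
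\begin{equation}\label{e:prod}
\rho(U)=\prod_{A\in\tr(U)}\rho(A)\ \ge\ 2^{|\tr(U)|}.
\end{equation}
A \emph{fiber} of a family of open sets consists of its members with one given trace.

\begin{claim}
Let $\chi<\kappa$, and let $\mc U$ be a family of open sets $U$ with $\rho(U)<\kappa$. If every fiber of $\mc U$ is $\chi$-Noetherian, then every set served by $\mc U$ is tame.
\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{e:prod}, all the traces lie in $[\mc A]^{<\nu}$. Partition this poset into $2^{<\nu}$ antichains by Lemma~\ref{l:anti}, and partition each fiber into $\chi$ Noetherian pieces. Color $U\in\mc U$ by the index of the antichain containing $\tr(U)$ and the index of its own piece. An increasing sequence of one color has constant trace, so it lies in one piece and is eventually constant. Thus $\mc U$ is a union of fewer than $\kappa$ Noetherian families, and the minimality of $\kappa$ applies.
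\end{proof}

For a cardinal $\theta<\kappa$, let $O_\theta$ be the set of $x\in O$ for which the least value of $\rho$ on an open neighborhood of $x$ is $\theta$. These sets cover $O$. All sufficiently small open neighborhoods $U$ of a point of $O_\theta$ have $\rho(U)=\theta$.

We show first that each nonempty $O_\theta$ is tame. For $T\subseteq\mc A$, put $H_T=\inte\overline{\bigcup T}$. If $\tr(U)=T$, then $U\subseteq H_T$. Also $\tr(H_T)=T$, so $\rho(H_T)=\rho(U)$ by \eqref{e:prod}.

\smallskip\noindent\textbf{Case (b).}
Let $\mc U=\{U\in\RO(X):\rho(U)=\theta\}$. This family serves $P(O_\theta)$. A nonempty fiber with trace $T$ is a subset of $\RO(H_T)$, so it has size at most $\theta$. The Claim applies with $\chi=\theta$.

\smallskip\noindent\textbf{Case (c).}
For $x\in O_\theta$, choose a Noetherian local base $\mc U_x$ consisting of open sets with $\rho=\theta$. Let $\mc U=\bigcup_{x\in O_\theta}\mc U_x$, and consider a nonempty fiber with trace $T$. Each point of $H_T$ is the intersection of countably many regular closed subsets of the space $H_T$. Hence $|H_T|\le\theta^\omega$. The fiber is covered by the families $\mc U_x$ with $x\in H_T\cap O_\theta$, so it is $\theta^\omega$-Noetherian. If $\theta$ is infinite, then $\theta^\omega=\theta$ by Pierce's theorem. Otherwise $\theta^\omega\le\cont$. So the Claim applies with $\chi=\theta^\omega$.

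\smallskip
Finally, let $\mc B_\theta$ be a Noetherian family serving $P(O_\theta)$. We may discard its members with $\rho\ne\theta$. By \eqref{e:prod}, every fiber of $\bigcup_\theta\mc B_\theta$ lies in a single $\mc B_\theta$, and is therefore Noetherian. By the Claim, $O$ is tame. This contradicts the Main Lemma.
\end{proof}

\section{Spaces without a Noetherian base}\label{s:neg}

Fix $\nu$ as in Theorem~\ref{t:neg}. In both cases $\nu$ is regular and uncountable, and $\nu^{<\nu}=\nu$.

Our space is a tree whose initial segments are open, as they are in van Douwen's example. We arrange that an open subset of an initial segment is determined by fewer than $\nu$ points. A base then gives a coloring of the tree with $\nu$ colors, and a monochromatic chain gives an increasing sequence in the base.

\subsection*{Separating the points of ${}^\nu2$}

We start with the HFD construction of Hajnal and Juh\'asz \cite{HJ}, in the form we need.

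\begin{lemma}\label{l:hfd}
There is $c\colon\nu\times\nu\to2$ with the following property. For every $A\in[\nu]^\nu$ there is $\delta<\nu$ such that, for every finite partial function $\varepsilon$ from $\nu\setminus\delta$ to $2$, some $\gamma\in A\cap\delta$ satisfies $c(\gamma,\beta)=\varepsilon(\beta)$ for all $\beta\in\dom\varepsilon$.
\end{lemma}

\begin{proof}
In the case of Martin's Axiom put $\mu=\omega$. Enumerate $[\nu]^\mu=\{A_\zeta:\zeta<\nu\}$. We define $c(\cdot,\beta)$ by recursion on $\beta$, so that the set
\[
A_{\zeta,\varepsilon}=\{\gamma\in A_\zeta:c(\gamma,\beta')=\varepsilon(\beta')\text{ for all }\beta'\in\dom\varepsilon\}
\]
has size $\mu$ for every finite partial function $\varepsilon$ from $\nu\setminus\zeta$ to $2$.

At step $\beta$ there are fewer than $\nu$ sets $A_{\zeta,\varepsilon}$ with $\zeta\le\beta$ and $\dom\varepsilon\subseteq[\zeta,\beta)$. Choose $c(\cdot,\beta)$ to take both values $\mu$ times on each of them. If $\nu=\mu^+$, this is possible because at most $\mu$ sets of size $\mu$ have pairwise disjoint subsets of size $\mu$. In the other case, apply Martin's Axiom to the poset of finite partial functions from $\nu$ to $2$.

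Given $A$, choose $A_\zeta\subseteq A$ and take $\delta$ above $\zeta$ and $\sup A_\zeta$.
\end{proof}

For binary sequences $y,z$ that disagree somewhere, let $\Delta(y,z)$ be the first place where they do. Enumerate ${}^{<\nu}2=\{u_\beta:\beta<\nu\}$, and define $g_\beta\colon{}^\nu2\to2$ by
\[
g_\beta(y)=\begin{cases}
y(\dom u_\beta)&\text{if }u_\beta\subseteq y,\\
c(\Delta(y,u_\beta),\beta)&\text{otherwise.}
\end{cases}
\]
This definition is modelled on Fedorchuk's method of splitting one fiber at a time \cite{Fe}. The functions $g_\beta$ separate points: if $y\ne z$ and $u_\beta=y\rest\Delta(y,z)$, then $g_\beta(y)\ne g_\beta(z)$.

\begin{lemma}\label{l:chain}
Let $\langle y_\xi:\xi<\nu\rangle$ be a pointwise nondecreasing sequence of distinct elements of ${}^\nu2$, and let $F_\xi\subseteq\nu$ be finite for each $\xi<\nu$. Then there are $\eta<\xi$ such that $g_\beta(y_\eta)=g_\beta(y_\xi)$ for all $\beta\in F_\xi$.
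\end{lemma}

\begin{proof}
Let $y$ be the pointwise supremum of the sequence. It differs from every $y_\xi$, so we can put $\gamma_\xi=\Delta(y_\xi,y)$. Each coordinate is eventually constant and $\nu$ is regular, so $\gamma_\xi$ tends to $\nu$. Passing to a subsequence, assume that $\gamma_\xi$ is strictly increasing. In particular $\gamma_\xi\ge\xi$.

For a nonzero limit $\xi$, call $\beta\in F_\xi$ \emph{long} if $y\rest\xi\subseteq u_\beta$, and \emph{short} otherwise. If $\beta$ is short, then $g_\beta$ is constant on the extensions of $y\rest\alpha$ for some $\alpha<\xi$. Indeed, take $\alpha=\dom u_\beta+1$ if $u_\beta\subsetneq y\rest\xi$, and $\alpha=\Delta(y,u_\beta)+1$ otherwise. By the pressing down lemma there are a stationary set $S$ of limit ordinals and a single $\alpha<\min S$ that works for all $\xi\in S$ and all short $\beta\in F_\xi$.

Let $\delta$ be given by Lemma~\ref{l:hfd} for $A=\{\gamma_\eta:\alpha\le\eta<\nu\}$. Choose $\xi\in S$ above $\delta$ and above $\dom u_\beta$ for every $\beta<\delta$. All long members of $F_\xi$ are then at least $\delta$. So there is $\eta\ge\alpha$ with $\gamma_\eta<\delta$ such that
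\[
c(\gamma_\eta,\beta)=g_\beta(y_\xi)\qquad\text{for every long }\beta\in F_\xi.
\]
Note that $\eta\le\gamma_\eta<\xi$. If $\beta\in F_\xi$ is long, then $\Delta(y_\eta,u_\beta)=\gamma_\eta$, and so $g_\beta(y_\eta)=g_\beta(y_\xi)$. If $\beta$ is short, the same equality holds because $y_\eta$ and $y_\xi$ both extend $y\rest\alpha$.
\end{proof}

\subsection*{A tree of injections}

Let $\mathbb T$ be the set of injective functions $t$ from an ordinal into $\nu\times\nu$ such that $\ran t$ meets every column $\{i\}\times\nu$ in fewer than $\nu$ points. Ordered by inclusion, $\mathbb T$ is a tree. Each set $\down t=\{s\in\mathbb T:s\subseteq t\}$ has size at most $\nu$.

The next lemma is a version of the classical argument that trees of injections are not special; see \cite{To} for this circle of ideas.

\begin{lemma}\label{l:tree}
Every $h\colon\mathbb T\to\nu$ is constant on some infinite chain.
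\end{lemma}

\begin{proof}
Suppose not. We build an increasing sequence $\langle t_i:i\le\nu\rangle$ in $\mathbb T$, starting with $t_0=\emptyset$ and taking unions at limits. Given $t_i$ with $i<\nu$, let
\[
E_i=\{t\in\mathbb T:\ t_i\subseteq t\ \text{ and }\ \ran t\setminus\ran t_i\subseteq[i,\nu)\times\nu\}.
\]
If $E_i\cap h^{-1}\{i\}$ is nonempty, it has a maximal element by our assumption, and we let $s_i$ be one. Otherwise let $s_i=t_i$. Form $t_{i+1}$ by appending to $s_i$ an unused point of column $i$.

At limits below $\nu$ the union is in $\mathbb T$ by regularity. Also $t_\nu\in\mathbb T$, since no point of column $i$ is added after $t_{i+1}$. Now let $i=h(t_\nu)$. Then $t_\nu$ belongs to $E_i\cap h^{-1}\{i\}$ and properly extends $s_i$, contrary to the choice of $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Fix a bijection between $(\nu\times\nu)^2$ and $\nu$. For $t\in\mathbb T$, let $e(t)\in{}^\nu2$ be the characteristic function of the image of
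\[
\{(t(\xi),t(\eta)):\xi\le\eta<\dom t\}.
\]
This well-ordering of $\ran t$ determines $t$, so $e$ is injective. If $s\subseteq t$, then $e(s)\le e(t)$ pointwise.

Give $\mathbb T$ the coarsest topology in which all sets $\down t$ are open and all maps $g_\beta\circ e$ into the discrete space $2$ are continuous. This space is totally separated, has size at most $2^\nu$, and is locally of size at most $\nu$. A local base at $t$ is formed by the sets
\[
\{s\in\down t:\ g_\beta(e(s))=g_\beta(e(t))\text{ for all }\beta\in F\},\qquad F\in[\nu]^{<\omega}.
\]

\begin{claim}
For each $t\in\mathbb T$, every subspace $Y\subseteq\down t$ has a dense subset of size less than $\nu$.
\end{claim}

\begin{proof}[Proof of the Claim]
The set $Y$ is well-ordered by inclusion, and its initial segments are open in $Y$. So the least point of any nonempty open subset of $Y$ is isolated in $Y$. Hence the isolated points are dense.

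If there were $\nu$ of them, we could choose a strictly increasing sequence $\langle s_\xi:\xi<\nu\rangle$ of isolated points, with finite sets $F_\xi$ defining isolating neighborhoods. This contradicts Lemma~\ref{l:chain} for $y_\xi=e(s_\xi)$.
\end{proof}

Let $\mc B$ be any base. For each $t$, choose $U_t\in\mc B$ with $t\in U_t\subseteq\down t$. By the Claim, choose a dense subset $D_t$ of $\down t\setminus U_t$ with $|D_t|<\nu$. Since $U_t$ is open,
\begin{equation}\label{e:U}
U_t=\down t\setminus\overline{D_t}.
\end{equation}
Every $s\in D_t$ is a proper initial segment of $t$, so we can define
\[
h(t)=\{t(\dom s):s\in D_t\}\in[\nu\times\nu]^{<\nu}.
\]
There are only $\nu^{<\nu}=\nu$ possible values. By Lemma~\ref{l:tree}, there is a chain $t_0\subsetneq t_1\subsetneq\cdots$ on which $h$ has a constant value $K$.

For each $n$ we have $D_{t_n}=\{t_n\rest\xi:t_n(\xi)\in K\}$. This set does not depend on $n$, because $K\subseteq\ran t_0$ and $t_n$ is an injective extension of $t_0$. By \eqref{e:U}, $U_{t_n}\subseteq U_{t_{n+1}}$. The inclusion is strict, since $t_{n+1}\notin U_{t_n}$. Hence $\mc B$ is not Noetherian.
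\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(1) By Theorem~\ref{t:neg}, $2^\mu>\mu^+$ for every infinite $\mu$. Taking $\mu=\beth_\omega$, we see that the singular cardinal hypothesis fails. By the covering theorem of Dodd and Jensen \cite{DJ}, this gives an inner model with a measurable cardinal.

(2) Use Theorem~\ref{t:neg} with $\nu=\aleph_1$, and Theorem~\ref{t:pos}(a) with $\sigma=|X|$.

(3) Under CH, use Theorem~\ref{t:neg} with $\nu=\aleph_1$. Conversely, a space as in (3) has an $\aleph_2$-Noetherian base by Lemma~\ref{l:basic}(c). So $\cont<\aleph_2$ by Theorem~\ref{t:pos}(a).
\end{proof}

A shorter form of the last argument gives a second source of examples. Here $hd$ denotes hereditary density.

\begin{theorem}\label{t:hd}
Suppose that $\mu$ is infinite and some Hausdorff space $Z$ satisfies $hd(Z)\le\mu$ and $|Z|>2^\mu$. Then there is a Hausdorff space of size $(2^\mu)^+$ without a Noetherian base.
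\end{theorem}

\begin{proof}
Identify a subspace of $Z$ with $\kappa=(2^\mu)^+$, and refine its topology by declaring all initial segments open. The isolated points of any subspace are then dense in it. They are left-separated in the original topology, so there are at most $\mu$ of them.

Given a base, choose members $U_\alpha$ with $\alpha\in U_\alpha\subseteq\alpha+1$. As in \eqref{e:U}, we have $U_\alpha=(\alpha+1)\setminus\overline{D_\alpha}$ for some $D_\alpha\in[\alpha]^{\le\mu}$. If $\cf\alpha=\mu^+$, then $D_\alpha$ is bounded in $\alpha$. Since $(2^\mu)^\mu<\kappa$, pressing down makes $D_\alpha$ constant on a stationary set. Along this set the $U_\alpha$ strictly increase.
\end{proof}

Hereditarily separable Hausdorff spaces larger than $\cont$ exist under $\diamondsuit$ \cite{Fe}, and consistently also when $\cont$ is large \cite{JS}. In those models, Theorems~\ref{t:pos}(a) and~\ref{t:hd} show that the least size of a Hausdorff space without a Noetherian base is exactly $\cont^+$.

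\begin{problem}
Is it consistent that every Hausdorff space of size $\cont^+$ has a Noetherian base?
\end{problem}

What remains of Problem~\ref{p:SS} is the following.

\begin{problem}
Suppose that there is no strongly inaccessible cardinal and that $2^\mu>\mu^+$ for every infinite $\mu$. Must there be a Hausdorff space without a Noetherian base?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BF} B. Balcar and F. Fran\v ek, \emph{Independent families in complete Boolean algebras}, Trans. Amer. Math. Soc. 274 (1982), 607--618.
\bibitem{DJ} A. J. Dodd and R. B. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic 22 (1982), 1--30.
\bibitem{Fe} V. V. Fedorchuk, \emph{On the cardinality of hereditarily separable compact Hausdorff spaces}, Soviet Math. Dokl. 16 (1975), 651--655.
\bibitem{Fo} G. Fodor, \emph{Proof of a conjecture of P. Erd\H os}, Acta Sci. Math. (Szeged) 14 (1952), 219--227.
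\bibitem{FW} M. Foreman and W. H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. 133 (1991), 1--35.
\bibitem{HJ} A. Hajnal and I. Juh\'asz, \emph{On hereditarily $\alpha$-Lindel\"of and $\alpha$-separable spaces, II}, Fund. Math. 81 (1974), 147--158.
\bibitem{JS} I. Juh\'asz and S. Shelah, \emph{How large can a hereditarily separable or hereditarily Lindel\"of space be?}, Israel J. Math. 53 (1986), 355--364.
\bibitem{LN} W. F. Lindgren and P. J. Nyikos, \emph{Spaces with bases satisfying certain order and intersection properties}, Pacific J. Math. 66 (1976), 455--476.
\bibitem{Pi} R. S. Pierce, \emph{A note on complete Boolean algebras}, Proc. Amer. Math. Soc. 9 (1958), 892--896.
\bibitem{SS} L. Soukup and Z. Szentmikl\'ossy, \emph{Noetherian properties, large cardinals, and independence around $\aleph_\omega$}, arXiv preprint, December 2025.
\bibitem{Ta} A. Tamariz-Mascar\'ua, \emph{Noetherian bases in ordinal spaces}, Bol. Soc. Mat. Mexicana 30 (1985), 31--35.
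\bibitem{TW} A. Tamariz-Mascar\'ua and R. G. Wilson, \emph{Example of a $T_1$ topological space without a Noetherian base}, Proc. Amer. Math. Soc. 104 (1988), 310--312.
\bibitem{To} S. Todor\v cevi\'c, \emph{Partition relations for partially ordered sets}, Acta Math. 155 (1985), 1--25.
\end{thebibliography}

\end{document}
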